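\documentclass[pre]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\pb}{\bar p}
\newcommand{\sg}{\widehat{\boldsymbol{\sigma}}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Hard spheres and very hard particles in probabilistic ballistic annihilation: rigorous decay bounds and exact transport coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In probabilistic ballistic annihilation, colliding particles disappear with probability $p$ and otherwise scatter elastically. The Maxwell and very hard particle (VHP) models suggest that the density exponent of hard spheres obeys $2d/(2d+1)<\gamma_n<1$, an inequality that has remained empirical for general $p$. We prove the sharper bounds $3d/(3d+1)\le\gamma_n\le 4d/(4d+1)$ for the hard sphere Boltzmann equation in two and three dimensions, for every $p\in(0,1]$, when the initial state is a Maxwellian or belongs to a class of mixtures of Maxwellians. They follow from explicit inequalities valid at all times, with no scaling hypothesis or Sonine truncation. The proof shows that the mixtures are preserved by the dynamics and carry a decreasing functional. We then solve the first order Chapman-Enskog equation of the VHP model exactly, for all $p$ and $d$. The three transport coefficients are given by convergent continued fractions. They are finite and positive, and their first Sonine approximations are lower bounds.
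\end{abstract}
\maketitle

%=========================================================
\section{Introduction}
%=========================================================

A gas whose collisions conserve nothing has no equilibrium state and no obvious $H$ theorem, so that even its rate of decay is hard to control. Probabilistic ballistic annihilation (PBA) is a simple example. Spheres fly freely in $d$ dimensions. When two of them touch, both are removed with probability $p$, and they bounce elastically with probability $\pb=1-p$~\cite{brl,cdt1}. The density and the thermal velocity are expected to decay as $t^{-\gamma_n}$ and $t^{-\gamma_v}$, with $\gamma_n+\gamma_v=1$.

Solvable collision rules~\cite{ernst} provide a guide. Krapivsky and Sire~\cite{ks} observed for $p=1$ that the hard sphere exponent seems to lie between those of the VHP and Maxwell models,
\begin{equation}
\frac{2d}{2d+1}<\gamma_n<1 . \label{old}
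\end{equation}
Coppex, Droz and Trizac~\cite{cdt} checked Eq.~(\ref{old}) for all $p$ within a Sonine approximation, and stressed that it rests on no rigorous argument. They also derived the Navier-Stokes equations of the two models. Their transport coefficients are exact for the Maxwell model, while those of the VHP model involve a truncation to one Sonine polynomial. This truncation matters, because for hard spheres it produces a divergence at $p\simeq0.893$~\cite{cdt2,cdt}. Green-Kubo formulas were later obtained in Ref.~\cite{soria}.

The exact results on the exponents that we know of concern the two ends of the range of $p$. For $p=1$, and assuming a regular scaling solution, Eq.~(\ref{old}) can be deduced from the relations of Refs.~\cite{trizac,ptd} and the triangle inequality. For $p\to0$ the value $4d/(4d+1)$ was predicted in Refs.~\cite{trizac,tk}, and the Sonine calculation of Ref.~\cite{cdt1} places $\gamma_n$ below it. Bagland and Lods proved that a scaling profile exists below a threshold in $p$ and is unique for small $p$~\cite{bl}. Alonso, Bagland and Lods~\cite{abl} proved for small $p$ and $d\ge3$ that it attracts regular solutions, with $\gamma_n\to4d/(4d+1)$ as $p\to0$. They point out that the moment equations control the product of density and thermal velocity, but neither factor separately.

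We improve here on both the bounds and the transport coefficients of Ref.~\cite{cdt}. For hard disks and hard spheres with Maxwellian initial data, and for every $p\in(0,1]$, we prove
\begin{equation}
\frac{3d}{3d+1}\le\gamma_n\le\frac{4d}{4d+1}. \label{new}
\end{equation}
This implies Eq.~(\ref{old}), and the interval is more than six times narrower. For the VHP model we remove the Sonine truncation. Two earlier ideas are used in the first part. One is to write the distribution as a superposition of Maxwellians, as in the temperature transform of Ref.~\cite{bg}. The other is to study the Boltzmann equation at zero velocity~\cite{trizac,ptd}. What we add is the positivity of the superposition for hard spheres, and a monotone functional built at zero velocity.

The plan is the following. Section~\ref{s2} introduces the kinetic equation and the mixtures. Section~\ref{s3} establishes the hard sphere bounds, and Sec.~\ref{s4} treats the VHP model. The results are compared with earlier ones in Sec.~\ref{s5}, and Sec.~\ref{s6} lists what remains open. The longer calculations are given in full in three appendices. We set the particle mass and $k_B$ to one.

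%=========================================================
\section{The Boltzmann equation}\label{s2}
%=========================================================

With the cross section absorbed in the unit of time, a homogeneous hard sphere gas obeys
\begin{equation}
\partial_t f=C(f)\equiv\pb\,Q^+(f,f)-Q^-(f,f), \label{be}
\end{equation}
\begin{equation}
Q^+(f,g)=\int d\mathbf v_2\,\big\langle|\mathbf v_{12}\cdot\sg|\,f(\mathbf v_1')g(\mathbf v_2')\big\rangle,\qquad
Q^-(f,g)=f(\mathbf v_1)\int d\mathbf v_2\,\big\langle|\mathbf v_{12}\cdot\sg|\big\rangle\, g(\mathbf v_2).
\end{equation}
The brackets denote the uniform average over the unit vector $\sg$, and $\mathbf v_{1,2}'=\mathbf v_{1,2}\mp(\mathbf v_{12}\cdot\sg)\sg$. For an isotropic gas the density and temperature are defined by $n=\int f$ and $d\,nT=\int v^2f$.

Let $g_\beta(\mathbf v)=e^{-\beta v^2}$ and fix $\beta_0>0$. We call $f$ a \emph{mixture} if it is integrable and
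\begin{equation}
f(\mathbf v)=\int_{[\beta_0,\infty)}g_\beta(\mathbf v)\,\rho(d\beta) \label{mix}
\end{equation}
with a nonnegative measure $\rho$. We write $M_j=\int\beta^j\rho(d\beta)$, and call the mixture \emph{regular} if $0<M_1<\infty$. In that case $f=M_0-M_1v^2+o(v^2)$ near the origin. Every centered Maxwellian is a regular mixture.

A collision exchanges the velocity components along $\sg$. With $x=\mathbf v\cdot\sg$ and $k=(d-1)/2$, integration over the transverse components gives
\begin{subequations}\label{gauss}
\begin{eqnarray}
Q^+(g_a,g_b)&=&(\pi/b)^k\,e^{-av^2}\big\langle e^{-(b-a)x^2}N_a(x)\big\rangle,\\
Q^-(g_a,g_b)&=&(\pi/b)^k\,e^{-av^2}\big\langle N_b(x)\big\rangle,
\end{eqnarray}
\end{subequations}
where $N_a(x)=\int_{\mathbb R}|x-y|e^{-ay^2}dy$. We shall use two forms of this function, related by an integration by parts:
\begin{equation}
N_a(x)=\frac{e^{-ax^2}}{a}+\frac{x^2}{\sqrt a}\int_0^a e^{-sx^2}\frac{ds}{s^{1/2}}
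=\frac1a+\frac{1}{2\sqrt a}\int_0^a\big(1-e^{-sx^2}\big)\frac{ds}{s^{3/2}}. \label{N}
\end{equation}

%=========================================================
\section{The hard sphere gas}\label{s3}
%=========================================================

Throughout this section we assume that
\begin{equation}
d\in\{2,3\}\ \text{ and }\ 0<p\le1,\qquad\text{or}\qquad d\ge2\ \text{ and }\ p=1. \label{range}
\end{equation}

\medskip\noindent\textbf{Theorem 1.} \emph{Let $f_0$ be a regular mixture with density $n_0$ and temperature $T_0$, and let $\omega_0=2n_0\sqrt{T_0/\pi}$. The solution of Eq.~(\ref{be}) exists and is a regular mixture for all $t\ge0$. It satisfies}
\begin{equation}
A^2\Big(\frac n{n_0}\Big)^{2/(3d)}\le\frac T{T_0}\le\Big(\frac n{n_0}\Big)^{1/(2d)}, \label{thT}
\end{equation}
\begin{equation}
\Big[1+\frac{4d+1}{4d}\,p\,\omega_0t\Big]^{-\frac{4d}{4d+1}}\le\frac{n}{n_0}\le\Big[1+\frac{3d+1}{3d}\,Ap\,\omega_0t\Big]^{-\frac{3d}{3d+1}}. \label{thn}
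\end{equation}
\emph{The constant $A\in(0,1]$, given in Eq.~(\ref{A}), depends only on $f_0$ and equals $1$ for a Maxwellian.}
\medskip

Consequently every limit point of $-\ln n/\ln t$ as $t\to\infty$ obeys Eq.~(\ref{new}). In a scaling regime, where $\gamma_n+\gamma_v=1$, it follows that $1/(4d+1)\le\gamma_v\le1/(3d+1)$.

\subsection{Preservation of the mixtures}

The gain term of two Maxwellians is not a mixture. However, its negative weights are compensated by the loss term once the two collision partners are added. The precise statement, proved in Appendix~\ref{aA}, is a maximum principle.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $\chi$ be measurable with $|\chi(\mathbf v)|\le1+v^2$, and suppose that $\psi(\beta)=\int\chi g_\beta\,d\mathbf v$ is nonnegative for $\beta\ge\beta_0$. If $\psi(a)=\psi(b)=0$ with $a,b\ge\beta_0$, then}
\begin{equation}
\int\chi\,\Big\{\pb\,\big[Q^+(g_a,g_b)+Q^+(g_b,g_a)\big]-Q^-(g_a,g_b)-Q^-(g_b,g_a)\Big\}\,d\mathbf v\ge0 . \label{pmp}
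\end{equation}

Appendix~\ref{aB} deduces the following from it.

\medskip\noindent\textbf{Lemma 2.} \emph{If $f_0$ is a regular mixture, Eq.~(\ref{be}) has a solution on an interval $[0,t_1]$ whose length depends only on $d$, $\beta_0$ and an upper bound on $M_0+M_1$. It is unique among the solutions whose velocity derivatives up to order two have Gaussian tails, uniformly in time. It is $C^1$ in time together with these derivatives, and it remains a regular mixture with the same $\beta_0$.}

\subsection{A decreasing functional}

We now show that
\begin{equation}
H=\frac{M_1^{\,d}}{M_0^{\,d-1}}=f(0)\Big[-\frac{1}{2d}\nabla_{\mathbf v}^2\ln f(0)\Big]^d \label{H}
\end{equation}
never increases. Since $N_a(x)=1/a+x^2+O(x^4)$ and $\langle x^2\rangle=v^2/d$, Eqs.~(\ref{gauss}) give, up to $O(v^4)$,
\begin{equation}
Q^+(g_a,g_b)=\frac{\pi^k}{ab^k}\Big[1-\Big(a+\frac{b-2a}{d}\Big)v^2\Big],\qquad
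Q^-(g_a,g_b)=\frac{\pi^k}{b^{k+1}}\Big[1-\Big(a-\frac bd\Big)v^2\Big].
\end{equation}
We integrate against $\rho(da)\rho(db)$, which the bounds of Appendix~\ref{aB} allow. Writing $C=\pb(Q^+-Q^-)-pQ^-$ and symmetrizing the elastic part, we obtain
\begin{subequations}\label{Mdot}
\begin{eqnarray}
\pi^{-k}\dot M_0&=&-\pb\,I_0-p\,M_0M_{-k-1},\\
\pi^{-k}\dot M_1&=&-\pb\,I_1-p\,\big(M_1M_{-k-1}-M_0M_{-k}/d\big).
\end{eqnarray}
\end{subequations}
Here $I_j=\iint_{a>b}D_j(a,b)\,\rho(da)\rho(db)$, with
\begin{equation}
D_0=\big(b^{-k}-a^{-k}\big)\Big(\frac1b-\frac1a\Big),\qquad
D_1=(a-b)\Big[b^{-k}\Big(\frac1b+\frac1{da}\Big)-a^{-k}\Big(\frac1a+\frac1{db}\Big)\Big].
\end{equation}
For $r=b/a<1$ we have $D_0\ge0$ and
\begin{equation}
D_1-aD_0=(a-b)\,b^{-k-1}\Big[\frac rd+\Big(1-\frac1d\Big)r^k-r^{k+1}\Big]\ge0 .
\end{equation}
The function $a\mapsto\int_{b<a}D_0(a,b)\rho(db)$ is nondecreasing. By Chebyshev's inequality it is positively correlated with $a$ under the probability $\rho/M_0$. Hence $I_1/M_1\ge I_0/M_0\ge0$. Moreover $M_j$ is log-convex in $j$, so that $M_{-k}/M_{-k-1}\le M_1/M_0$. Equations~(\ref{Mdot}) then yield
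\begin{equation}
\pi^{-k}\frac{\dot H}{H}=-\pb\Big[d\,\frac{I_1}{M_1}-(d-1)\frac{I_0}{M_0}\Big]-p\Big[M_{-k-1}-\frac{M_0M_{-k}}{M_1}\Big]\le0 . \label{Hdot}
\end{equation}
Both brackets are nonnegative, which is why no restriction on $p$ arises.

Since $M_1/M_0\ge\beta_0$, we get $M_0\le H_0\beta_0^{-d}$ and $M_1\le H_0\beta_0^{1-d}$, where $H_0$ is the initial value of $H$. Lemma~2 can therefore be iterated with a fixed time step, and the solution is global.

\subsection{The decay exponents}

Let $\E$ denote the average over independent variables $a,b$ distributed according to the probability $(\pi/\beta)^{d/2}\rho(d\beta)/n$. Then $2T=\E\,a^{-1}$. We also define $\ell=\E\,a^{-1/2}\le\sqrt{2T}$, which is proportional to the mean speed.

\emph{Lower bound on the speed.} The inequalities of Jensen and Chebyshev give
\begin{equation}
M_0=n\pi^{-d/2}\,\E\,a^{d/2}\ge n\pi^{-d/2}\ell^{-d},\qquad
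\frac{M_1}{M_0}=\frac{\E\,a^{d/2+1}}{\E\,a^{d/2}}\ge\E\,a\ge\ell^{-2}.
\end{equation}
Thus $H_0\ge H\ge n\pi^{-d/2}\ell^{-3d}$, that is,
\begin{equation}
\ell\ge A\sqrt{2T_0}\,\Big(\frac n{n_0}\Big)^{1/(3d)},\qquad
A=\frac{1}{\sqrt{2T_0}}\Big(\frac{n_0}{\pi^{d/2}H_0}\Big)^{1/(3d)}. \label{A}
\end{equation}
This proves the left inequality in Eq.~(\ref{thT}). Setting $t=0$ shows that $A\le1$, and all the steps are equalities for a Maxwellian.

\emph{Upper bound on the temperature.} Take two particles drawn from the components $a$ and $b$, with temperatures $T_1=1/(2a)$ and $T_2=1/(2b)$. The variable $\zeta=\mathbf v_{12}\cdot\sg$ is Gaussian with variance $S=T_1+T_2$. Denoting the average over the two velocities by a bar, we have $\overline{|\zeta|}=\sqrt{2S/\pi}$. Gaussian integration by parts gives
\begin{equation}
\overline{|\zeta|(v_1^2+v_2^2)}=\Big(dS+\frac{T_1^2+T_2^2}{S}\Big)\overline{|\zeta|}\ge\Big(d+\frac12\Big)S\,\overline{|\zeta|}.
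\end{equation}
Elastic collisions conserve $n$ and $nT$. Using $\E S^{3/2}\ge\E S\;\E S^{1/2}$ and $\E S=2T$, we find
\begin{equation}
\dot n=-pn^2\,\E\sqrt{2S/\pi},\qquad
\partial_t(d\,nT)=-\frac p2\,n^2\,\E\,\overline{|\zeta|(v_1^2+v_2^2)}\le\Big(d+\frac12\Big)T\,\dot n . \label{bal}
\end{equation}
Therefore $\dot T/T\le\dot n/(2dn)$, which is the right inequality in Eq.~(\ref{thT}).

\emph{The density.} Concavity of the square root gives $\sqrt2\,\ell\le\E\sqrt{2S}\le2\sqrt T$. Inserting the two previous bounds in the first of Eqs.~(\ref{bal}), we obtain for $y=n/n_0$
\begin{equation}
Ap\,\omega_0\,y^{2+1/(3d)}\le-\dot y\le p\,\omega_0\,y^{2+1/(4d)} .
\end{equation}
Integration gives Eq.~(\ref{thn}) and completes the proof of Theorem~1.

%=========================================================
\section{The VHP model}\label{s4}
%=========================================================

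We turn to the inhomogeneous VHP gas, for any $d\ge2$ and $0<p\le1$. As in Ref.~\cite{cdt}, the collision rate is $\sigma^{d-1}\phi\,v_{12}^2/v_T$ with $\sg$ uniformly distributed. Here $\sigma$ is the diameter, $v_T=\sqrt{2T}$, and $\phi$ is a free constant. Let $\mathbf u$ be the flow velocity, $\mathbf c=(\mathbf v-\mathbf u)/\sqrt T$, and $\varpi=n\sigma^{d-1}\phi v_T/2$. In this section $\E$ is the average over standard Gaussian vectors $\mathbf c$ and $\mathbf c_*$.

\subsection{The zeroth-order Chapman-Enskog solution}

In the Maxwellian $\mathcal M$, a particle collides at the rate $\varpi(c^2+d)$. This is a combination of collision invariants, so $\mathcal M$ solves the homogeneous equation exactly, with
\begin{equation}
\partial_t^{(0)}\mathcal M=-p\varpi(c^2+d)\mathcal M,\qquad
\partial_t^{(0)}\ln n=-2dp\varpi,\qquad
\partial_t^{(0)}\ln T=-2p\varpi . \label{zero}
\end{equation}

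\subsection{The first-order Chapman-Enskog equation}

Write $f^{(1)}=\mathcal Mh$, with $h$ orthogonal to $1$, $\mathbf c$ and $c^2$, and let $\Pi$ be the orthogonal projection on such functions. The linearized collision term is $-\varpi\mathcal M[p(c^2+d)h+\pb Lh]$, where
\begin{equation}
Lh(\mathbf c)=\E_{\mathbf c_*}\big\langle|\mathbf c-\mathbf c_*|^2\,[h(\mathbf c)+h(\mathbf c_*)-h(\mathbf c')-h(\mathbf c_*')]\big\rangle .
\end{equation}
The term $p(c^2+d)h$ cancels against the time derivative of $\mathcal M$. Also $\partial_t^{(0)}\mathbf c=p\varpi\mathbf c$. The first order decay rates multiply $\mathcal M$ by collision invariants, which $\Pi$ removes. The first order equation (Appendix D of Ref.~\cite{cdt}) thus becomes
\begin{equation}
\big(\partial_t^{(0)}|_{\mathbf c}+\varpi\mathcal T\big)h=-\sqrt T\,\mathbf S\cdot\boldsymbol\nabla\ln T-D_{ij}\nabla_iu_j,\qquad
\mathcal T=\Pi\,(\pb L+p\,\mathbf c\cdot\partial_{\mathbf c}), \label{ce}
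\end{equation}
with $\mathbf S=(c^2-d-2)\mathbf c/2$ and $D_{ij}=c_ic_j-c^2\delta_{ij}/d$.

The time derivative is diagonal in the gradients $\mathbf X_0=\boldsymbol\nabla\ln(T^d/n)$ and $\mathbf X_1=\boldsymbol\nabla\ln\varpi$, for which $\boldsymbol\nabla\ln T=2(\mathbf X_0+\mathbf X_1)/(2d+1)$. Indeed, by Eq.~(\ref{zero}), the quantities $\sqrt T\,\mathbf X_0/\varpi$, $\sqrt T\,\mathbf X_1/\varpi$ and $\nabla_iu_j/\varpi$ are eigenvectors of $\varpi^{-1}\partial_t^{(0)}$, with eigenvalues $2dp$, $-p$ and $(2d+1)p$. Hence
\begin{equation}
h=-\frac{2\sqrt T}{(2d+1)\varpi}\Big[(\mathcal T+2dp)^{-1}\mathbf S\cdot\mathbf X_0+(\mathcal T-p)^{-1}\mathbf S\cdot\mathbf X_1\Big]-\frac1\varpi\big(\mathcal T+(2d+1)p\big)^{-1}D_{ij}\nabla_iu_j ,
\end{equation}
provided that the inverses exist. The negative shift in $\mathcal T-p$ is where a divergence could arise.

Define $G_l(z)=\E[s(\mathcal T+z)^{-1}s]/\E s^2$, with $s=S_1$ for $l=1$ and $s=D_{12}$ for $l=2$. The first order pressure tensor is $nT\,\E[D_{ij}h]$. The heat flux is $nT^{3/2}\E[\mathbf Sh]=-\kappa\boldsymbol\nabla T-\mu\boldsymbol\nabla n$. Since $\E D_{12}^2=1$ and $\E S_1^2=(d+2)/2$, the transport coefficients are
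\begin{subequations}\label{coef}
\begin{eqnarray}
\eta&=&\frac{nT}{\varpi}\,G_2\big((2d+1)p\big),\\
\kappa&=&\frac{(d+2)nT}{2\varpi}\;\frac{2d\,G_1(2dp)+G_1(-p)}{2d+1},\\
\mu&=&\frac{(d+2)T^2}{\varpi}\;\frac{G_1(-p)-G_1(2dp)}{2d+1}.
\end{eqnarray}
\end{subequations}

\subsection{The exact transport coefficients}

Let $Y$ be a homogeneous harmonic polynomial of degree $l=1$ or $2$. We use the Sonine basis $\varphi_j=Y(\mathbf c)\,{}_1F_1(-j;l+d/2;c^2/2)$. The source $s$ is proportional to $\varphi_{j_0}$, with $j_0=2-l$. Appendix~\ref{aC} shows that the operator is tridiagonal in this basis:
\begin{equation}
(\pb L+p\,\mathbf c\cdot\partial_{\mathbf c}+z)\varphi_j=(U_j+V_j+K_j)\varphi_j-U_j\varphi_{j+1}-V_j\varphi_{j-1}\qquad(j\ge j_0), \label{tri}
\end{equation}
\begin{equation}
U_j=\pb\,(2j+2l+d)\lambda_j,\quad V_j=2j(p+\pb\lambda_{j-1}),\quad
K_j=z+pl+\pb\,\big[d\lambda_j+2j(\lambda_j-\lambda_{j-1})+2\iota_j\big]. \label{UVK}
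\end{equation}
With Pochhammer symbols and $s_j=[(\frac12)_j+(\frac{d-1}2)_j]/(\frac d2)_j$, the coefficients are
\begin{subequations}\label{lam}
\begin{eqnarray}
l=1:&\quad&\lambda_j=1-s_{j+1},\qquad \iota_j=s_j-s_{j+1},\\
l=2:&\quad&\lambda_j=1-\frac{d\,s_{j+2}-s_{j+1}}{d-1},\qquad \iota_j=\frac{2d}{d-1}(s_{j+1}-s_{j+2}).
\end{eqnarray}
\end{subequations}
The same appendix shows that $\lambda_j$ is nondecreasing, and that $0<\lambda_j\le1$ and $\iota_j>0$ for $j\ge j_0$. For $z\ge-p$ we therefore have $U_j,K_j\ge0$, $V_{j+1}>0$, and $V_{j_0}+K_{j_0}>0$. Up to its sign, Eq.~(\ref{tri}) is the generator of a birth and death process with killing.

We look for smooth solutions, meaning that the Sonine coefficients decay faster than any power of $j$. Equivalently, $h\sqrt{\mathcal M}$ is a Schwartz function.

\medskip\noindent\textbf{Theorem 2.} \emph{For $d\ge2$, $0<p\le1$, $l=1,2$ and $z\ge-p$, the equation $(\mathcal T+z)h=\varphi_{j_0}$ has exactly one smooth solution $h=\sum_{j\ge j_0}x_j\varphi_j$. One has}
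\begin{equation}
G_l(z)=\frac1{V_{j_0}+r_{j_0}},\qquad r_j=K_j+\frac{U_j\,r_{j+1}}{V_{j+1}+r_{j+1}} . \label{cf}
\end{equation}
\emph{Terminating the recursion with $r_J=K_J+U_J$, which is the Sonine approximation of order $J$, gives lower bounds on $G_l$. Terminating it with $r_J=K_J$ gives upper bounds. Both converge monotonically, with error $O(J^{l+d/2}\pb^{\,J})$. The coefficients $\eta$, $\kappa$ and $\mu$ are finite and positive, and exceed their first Sonine approximations when $p<1$.}
\medskip

\emph{Proof.} The equation reads
\begin{equation}
(U_j+V_j+K_j)x_j-U_{j-1}x_{j-1}-V_{j+1}x_{j+1}=\delta_{jj_0}\qquad(j\ge j_0), \label{rec}
\end{equation}
where the term with $x_{j_0-1}$ is absent. By orthogonality, $G_l=x_{j_0}$.

For a smooth solution of the homogeneous system, taking absolute values and summing over $j$ gives $V_{j_0}|x_{j_0}|+\sum_jK_j|x_j|\le0$. So $x_{j_0}=0$, and all the $x_j$ vanish by Eq.~(\ref{rec}). This proves uniqueness.

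The map $r_{j+1}\mapsto r_j$ is nondecreasing and sends $[0,\infty)$ into $[K_j,K_j+U_j]$. The two terminations therefore define nested intervals for each $r_j$. Because $\lambda_j\le p+\pb\lambda_j$, the slope of the map is at most
\begin{equation}
\frac{U_j}{V_{j+1}}\le\pb\;\frac{2j+2l+d}{2j+2}. \label{ratio}
\end{equation}
As $U_J=O(J)$, the intervals have length $O(J^{l+d/2}\pb^{\,J})$, and their limits define the $r_j$. Now set $x_{j_0}=1/(V_{j_0}+r_{j_0})$ and $x_{j+1}=U_jx_j/(V_{j+1}+r_{j+1})$. This solves Eq.~(\ref{rec}), and decays exponentially by Eq.~(\ref{ratio}). Imposing $x_{J+1}=0$ instead amounts to the choice $r_J=K_J+U_J$.

Finally, induction on the terminated fractions shows that $r_j-z$ is nondecreasing in $z$. For $z_2>z_1\ge-p$ it follows that
\begin{equation}
G_l(z_1)-G_l(z_2)\ge(z_2-z_1)\,G_l(z_1)G_l(z_2)>0 .
\end{equation}
This gives $\mu>0$. In the first Sonine approximation $J=j_0$ the first relation is an equality. That approximation lies strictly below $G_l$ when $U_{j_0}>0$, that is for $p<1$. It therefore underestimates $\mu$ as well as $\eta$ and $\kappa$. This completes the proof.

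\subsection{Hydrodynamic equations}

The first order decay rates of $n$ and $T$ vanish by isotropy. That of $\mathbf u$ is proportional to $\E[|\mathbf c-\mathbf c_*|^2(\mathbf c+\mathbf c_*)h(\mathbf c)]=2\E[\mathbf Sh]$, and so involves $h$ only through the heat flux. The Navier-Stokes equations of Ref.~\cite{cdt} thus keep their form. With the coefficients (\ref{coef}), their first order fluxes and decay rates are exact.

%=========================================================
\section{Comparison with earlier results}\label{s5}
%=========================================================

The bounds on $\gamma_n$ compare as follows. The last column is the Sonine estimate of Refs.~\cite{ptd,cdt1} for $p=1$.
\begin{center}
\begin{tabular}{cccc}
\hline
$d$ & \quad Maxwell and VHP, Eq.~(\ref{old})\quad & \quad Theorem 1\quad & \quad Estimate\quad\\
\hline
2 & $(0.800,\,1)$ & $[6/7,\,8/9]\simeq[0.857,\,0.889]$ & 0.87\\
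3 & $(0.857,\,1)$ & $[9/10,\,12/13]\simeq[0.900,\,0.923]$ & 0.91\\
\hline
\end{tabular}
\end{center}
For $d=3$, the limit $p\to0$ established in Ref.~\cite{abl} shows that the upper bound cannot be lowered uniformly in $p$. For $p=1$ and large $d$, our bounds place $d(1-\gamma_n)$ asymptotically between $1/4$ and $1/3$. The value found in Ref.~\cite{ks} is $1-1/\sqrt2\simeq0.29$.

For the VHP model, the first level $J=j_0$ of Theorem~2 reads
\begin{equation}
\frac1{z+(4-l)p+2\pb\Lambda_l}\le G_l(z)\le\frac1{z+(4-l)p+\pb\Lambda_l},\qquad
\Lambda_2=\frac{2(d+4)}{d+2},\quad\Lambda_1=\frac{d-1}{d}\Lambda_2 . \label{first}
\end{equation}
Inserting the lower bound in Eqs.~(\ref{coef}) reproduces the formulas of Ref.~\cite{cdt}, with one correction. In the elastic part of $\nu_\eta^*$, the factor $(d+2)(d+4)/4$ printed there should be $d+4$. The two agree only for $d=2$. The corrected value restores the usual elastic ratio $\nu_\kappa^*/\nu_\eta^*=(d-1)/d$.

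The two bounds coincide at $p=1$, where
\begin{equation}
\eta=\frac{nT}{(2d+3)\varpi},\qquad\kappa=\frac{3(d+2)nT}{4(2d+3)\varpi},\qquad\mu=\frac{(d+2)T^2}{2(2d+3)\varpi}.
\end{equation}
For smaller $p$ the truncation error is appreciable. For $d=3$ and $p\to0$, the next level already multiplies the viscosity by $55/52$. The upper bound in Eq.~(\ref{first}) is finite for all $p$, so the regularity of the VHP coefficients noticed in Ref.~\cite{cdt} is a property of the model and not of the truncation.

%=========================================================
\section{Conclusion}\label{s6}
%=========================================================

We have proved and sharpened the Maxwell and VHP bounds on the decay of annihilating hard disks and hard spheres, for every annihilation probability and in particular from Maxwellian initial data. The mechanism is that mixtures of Maxwellians remain mixtures, and that on them elastic collisions and annihilation each decrease the functional (\ref{H}). We have also obtained the exact transport coefficients of the VHP model, which puts its hydrodynamic description on the same footing as that of the Maxwell model.

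Several questions are left open. Theorem~1 does not cover initial states other than mixtures. Nor does it cover $d\ge4$ with $p<1$, where a monotonicity property used in Appendix~\ref{aA} is lost. It bounds the decay without proving convergence to a scaling form. Theorem~2 is a statement about the first order Chapman-Enskog equation, and not a proof of a hydrodynamic limit. It supports the view of Ref.~\cite{cdt} that the divergence found for hard spheres is spurious, but does not establish it.

\appendix
%=========================================================
\section{Proof of Lemma 1}\label{aA}
%=========================================================

The function $\psi$ is smooth for $\beta>0$. The squared cosine $\tau=x^2/v^2$ has the density $B^{-1}\tau^{-1/2}(1-\tau)^{k-1}$ on $(0,1)$, where $B=B(\frac12,k)$ is the Euler beta function. We use the notations
\begin{equation}
\gamma=a+b-\beta,\qquad\Phi(X)=(1-\gamma X)^{-3/2},\qquad\mathcal K=\frac{\pi^k}{2kB},\qquad\beta_*=\max(a,b).
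\end{equation}

\subsection{Loss term}

We insert the second form of Eq.~(\ref{N}) in Eq.~(\ref{gauss}) and use $\psi(a)=0$. We then change variables to $y=\tau s=\beta-a$, noting that $\int_y^bs^{-2}(1-y/s)^{k-1}ds=(1-y/b)^k/(ky)$. This gives
\begin{equation}
-\int\chi\,Q^-(g_a,g_b)=\frac{(\pi/b)^k}{2\sqrt b}\int_0^b\langle\psi(a+\tau s)\rangle\frac{ds}{s^{3/2}}
=\mathcal K\int_a^{a+b}\psi(\beta)\,\gamma^k\,b^{-2k-2}\,\Phi(1/b)\,d\beta\ge0 . \label{loss}
\end{equation}
This proves the lemma for $p=1$, in any dimension. The left side of Eq.~(\ref{pmp}) is affine in $\pb$, so it remains to treat $\pb=1$ with $\frac12\le k\le1$. We may assume $a\ne b$, since $Q^+(g_a,g_a)=Q^-(g_a,g_a)$.

\subsection{Gain term}

Let $\epsilon=b-a$. The first form of Eq.~(\ref{N}) gives
\begin{eqnarray}
\Big(\frac b\pi\Big)^k\int\chi\,Q^+(g_a,g_b)&=&\frac{\langle\psi(a+\tau b)\rangle}{a}-\frac1{\sqrt a}\int_0^a\big\langle\tau\,\psi'\big(a+\tau(\epsilon+s)\big)\big\rangle\frac{ds}{s^{1/2}}\nonumber\\
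&=&\frac{\langle\psi(a+\tau b)\rangle}{a}-\frac1{\sqrt a}\int\psi'(a+y)\,W(y)\,dy, \label{gain}
\end{eqnarray}
where the change of variable $y=\tau(\epsilon+s)$ leads to
\begin{equation}
W(y)=\frac1B\int_{0<\tau<1,\ \epsilon\tau<y<b\tau}(1-\tau)^{k-1}(y-\epsilon\tau)^{-1/2}\,d\tau .
\end{equation}
This function is integrable and supported in $[\min(\epsilon,0),b]$. We split the integral over $y$ at $y_*=\max(\epsilon,0)$, for which $a+y_*=\beta_*$.

For $\min(\epsilon,0)<y<y_*$ one finds
\begin{equation}
W=|\epsilon|^{-1/2}\Big(1-\frac y\epsilon\Big)^{k-1/2}\quad(\epsilon<0),\qquad
W=\frac{\sqrt y}B\int_{1/b}^{1/\epsilon}(1-yr)^{k-1}(1-\epsilon r)^{-1/2}dr\quad(\epsilon>0).
\end{equation}
The first expression is nondecreasing in $y$ because $k\ge\frac12$, and the second because $k\le1$. This is the only place where $d\le3$ is used. In this region $W$ is thus a positive superposition of indicator functions of intervals $(y_1,y_*)$. Each of them contributes $\psi(a+y_1)-\psi(\beta_*)=\psi(a+y_1)\ge0$ to $-\int\psi'W$. We may drop this region in a lower bound.

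For $y_*<y<b$, the variable $\tau$ ranges over $(y/b,1)$. The function $W$ vanishes at $b$ and grows at most logarithmically at $y_*$, where $\psi$ vanishes. We can therefore integrate by parts without boundary terms, and
\begin{equation}
\frac{W'(y)}{\sqrt a}=-\frac{(y/b)^{-1/2}(1-y/b)^{k-1}}{abB}-\frac1{2B\sqrt a}\int_{y/b}^1(1-\tau)^{k-1}(y-\epsilon\tau)^{-3/2}d\tau .
\end{equation}
The first term cancels the part $y>y_*$ of $\langle\psi(a+\tau b)\rangle/a$, and the rest of that average is nonnegative. In the second term we set $1-\tau=\theta\gamma/b$, so that $y-\epsilon\tau=a\{1-\gamma[(1-\theta)/a+\theta/b]\}$. Denoting by $\langle\cdot\rangle_\theta$ the average with density $k\theta^{k-1}$ on $(0,1)$, we arrive at
\begin{equation}
\int\chi\,Q^+(g_a,g_b)\ge-\mathcal K\int_{\beta_*}^{a+b}\psi(\beta)\,\gamma^k\,b^{-2k}a^{-2}\,\Big\langle\Phi\Big(\frac{1-\theta}a+\frac\theta b\Big)\Big\rangle_\theta\,d\beta . \label{gain2}
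\end{equation}

\subsection{Sum over the two partners}

We restrict the integral in Eq.~(\ref{loss}) to $\beta>\beta_*$, add Eq.~(\ref{gain2}), and add the same terms with $a$ and $b$ exchanged. The left side of Eq.~(\ref{pmp}) is then at least $\mathcal K\int_{\beta_*}^{a+b}\psi\,\gamma^k\,\Sigma\,d\beta$. Ordering the pair so that $X=1/a<Z=1/b$, we have
\begin{equation}
\Sigma=Z^{2k+2}\Phi(Z)+X^{2k+2}\Phi(X)-Z^{2k}X^2\big\langle\Phi((1-\theta)X+\theta Z)\big\rangle_\theta-X^{2k}Z^2\big\langle\Phi((1-\theta)Z+\theta X)\big\rangle_\theta .
\end{equation}
Here $0<\gamma<1/Z$, so $\Phi$ is positive, increasing and convex on $[X,Z]$. Since $\langle\theta\rangle_\theta=k/(k+1)$, convexity gives $\Sigma\ge c_1\Phi(Z)+c_2\Phi(X)$, with
\begin{equation}
c_1=Z^{2k+2}-\frac{kZ^{2k}X^2+X^{2k}Z^2}{k+1}\ge0,\qquad c_1+c_2=(Z^{2k}-X^{2k})(Z^2-X^2)\ge0 .
\end{equation}
Hence $\Sigma\ge(c_1+c_2)\Phi(X)\ge0$, which proves the lemma.

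%=========================================================
\section{Proof of Lemma 2}\label{aB}
%=========================================================

We construct a local solution with a time dependent Gaussian weight, a standard device~\cite{ukai}. We then show that its distance to the mixtures cannot grow, in the spirit of the classical flow invariance theorems~\cite{martin}. Below, $K$ denotes constants that may change from line to line.

\subsection{Local solution}

For $C^2$ functions let $\|f\|_\lambda=\max_{|\alpha|\le2}\sup_{\mathbf v}e^{\lambda v^2}|\partial^\alpha f|$. For $\beta\ge\beta_0$ we have $\|g_\beta\|_{\beta_0/2}\le K(1+\beta)$, so that $\|f_0\|_{\beta_0/2}\le K(M_0+M_1)$. The operators $Q^\pm$ commute with translations and hence obey the Leibniz rule. Together with conservation of energy in a collision, this gives
\begin{equation}
|\partial^\alpha Q^\pm(f,g)|\le K(1+v)\,e^{-\lambda v^2}\,\|f\|_\lambda\|g\|_\lambda\qquad(|\alpha|\le2),
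\end{equation}
uniformly for $\lambda$ in compact subsets of $(0,\infty)$. Take $\lambda(t)=\beta_0(1-t)/2$ for $t\le\frac12$. Then
\begin{equation}
\int_0^t(1+v)\,e^{-[\lambda(s)-\lambda(t)]v^2}ds\le t+\sqrt{2t/\beta_0}.
\end{equation}
The map $f\mapsto f_0+\int_0^tC(f)\,ds$ is therefore a contraction on the ball of radius $2\|f_0\|_{\beta_0/2}$ for the norm $\sup_{t\le t_1}\|f(t)\|_{\lambda(t)}$, when $t_1$ is small in terms of $d$, $\beta_0$ and $M_0+M_1$. The same estimate, applied to the difference of two solutions on successive short intervals, gives uniqueness. The solution is $C^1$ in time for the norm $\|\cdot\|_{\beta_0/8}$.

\subsection{Distance to the mixtures}

Let $w=1+v^2$ and $\|f\|=\int w|f|$. The mixtures, including $0$, form a convex cone $\mathcal C$. Let $\delta(t)$ be the distance from $f(t)$ to $\mathcal C$ in this norm. It is a Lipschitz function with $\delta(0)=0$.

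The distance is attained. To see this, write a minimizing sequence as superpositions of normalized Maxwellians with temperatures in $(0,1/(2\beta_0)]$. The weights have bounded mass, so a subsequence converges weakly on the closed interval. A normalized Maxwellian tends to $0$ at any $\mathbf v\neq0$ as its temperature vanishes. The mixtures thus converge for all $\mathbf v\ne0$ to some $g\in\mathcal C$, and Fatou's lemma shows that $g$ is a nearest point.

Put $h=f-g$. We have $\|g\|\le2\|f\|$, and each velocity moment of a mixture is bounded by a constant times its density. Hence the third moments of $g$ and $|h|$ are bounded on $[0,t_1]$.

Fix a time at which $\delta$ is positive and differentiable. By the Hahn-Banach theorem there is a function $\chi$ with $|\chi|\le w$, whose integral against every element of $\mathcal C$ is nonnegative, and such that $\int\chi f=-\delta$. From $\delta\ge-\int\chi h=\delta+\int\chi g$ we deduce
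\begin{equation}
\int\chi g=0,\qquad\chi h=-w|h|\quad\text{almost everywhere}. \label{opt}
\end{equation}
The function $\psi(\beta)=\int\chi g_\beta$ is thus nonnegative on $[\beta_0,\infty)$ and vanishes almost everywhere for the mixing measure $\rho$ of $g$. Integrating Eq.~(\ref{pmp}) against $\rho(da)\rho(db)$ gives $\int\chi\,C(g)\ge0$.

At all times $t'$ we have $\delta(t')\ge-\int\chi f(t')$, with equality at the chosen time. Therefore
\begin{equation}
\dot\delta=-\int\chi\,C(f)\le-\int\chi\,[C(f)-C(g)] .
\end{equation}
We expand
\[
C(f)-C(g)=\pb\,[Q^+(h,g)+Q^+(g,h)]-Q^-(h,g)-Q^-(g,h)+C(h).
\]
We use Eq.~(\ref{opt}) for the term $Q^-(h,g)$, and $|\chi|\le w$ for the others. Since $w_1+w_2$ is conserved in a collision,
\begin{equation}
\dot\delta\le\iint\langle|\mathbf v_{12}\cdot\sg|\rangle\,|h_1|\,g_2\,\big[\pb(w_1+w_2)-w_1+w_2\big]+\|C(h)\| .
\end{equation}
The square bracket is at most $2w_2$, and $\|C(h)\|\le K\|h\|\int(1+v^3)|h|$. The bounds on the third moments then give $\dot\delta\le K\|h\|=K\delta$. By Gronwall's lemma $\delta\equiv0$, so $f(t)$ is a mixture.

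Since $f(t)$ is $C^2$, monotone convergence as $v\to0$ in $f$ and in $[f(0)-f(\mathbf v)]/v^2$ shows that $M_0$ and $M_1$ are finite. Finally $f(t)\neq0$, because $\dot n\ge-Kn$. The mixture is therefore regular.

%=========================================================
\section{Sonine representation of the VHP operator}\label{aC}
%=========================================================

We use a generating function, as in Bobylev's treatment of Maxwell molecules~\cite{bobylev}. To a polynomial $h$ we associate $F(\boldsymbol\xi)=\E[e^{\boldsymbol\xi\cdot\mathbf c-\xi^2/2}h(\mathbf c)]$. Let $P$ be the projector on $\sg$, and write $R'=1-R$. The four velocities $\mathbf c,\mathbf c_*,\mathbf c',\mathbf c_*'$ equal $R\mathbf c+R'\mathbf c_*$ for $R=1,0,1-P,P$. They enter $L$ with the signs $\varepsilon_R=+,+,-,-$.

The function $h=e^{\boldsymbol\zeta\cdot\mathbf c-\zeta^2/2}$ has the transform $F=e^{\boldsymbol\zeta\cdot\boldsymbol\xi}$. From the identity
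\[
\E\big[|\mathbf c-\mathbf c_*|^2e^{\mathbf x\cdot\mathbf c+\mathbf y\cdot\mathbf c_*}\big]=e^{(x^2+y^2)/2}\,(2d+|\mathbf x-\mathbf y|^2),
\]
the term $R$ of $Lh$ has the transform $e^{\boldsymbol\zeta\cdot R\boldsymbol\xi}[2d+\xi^2+\zeta^2+2\boldsymbol\zeta\cdot(R-R')\boldsymbol\xi]$. Expanding in $\boldsymbol\zeta$, we find that for any polynomial $h$ the transform of $Lh$ is
\begin{equation}
\sum_R\varepsilon_R\Big\langle(2d+\xi^2)F(R\boldsymbol\xi)+(\nabla^2F)(R\boldsymbol\xi)+2(R\boldsymbol\xi-R'\boldsymbol\xi)\cdot(\boldsymbol\nabla F)(R\boldsymbol\xi)\Big\rangle . \label{LF}
\end{equation}

Now take $F_j=\xi^{2j}Y(\boldsymbol\xi)$ with $j\ge j_0$. It is the transform of $(-1)^j\prod_{i=1}^j(2i+2l+d-2)\,\varphi_j$. Averaging over $\sg$ at fixed squared cosine $\tau$ between $\sg$ and $\boldsymbol\xi$ turns $Y(P\boldsymbol\xi)$ into $y_l(\tau)Y(\boldsymbol\xi)$, where
\[
y_1(\tau)=\tau,\qquad y_2(\tau)=\frac{\tau(d\tau-1)}{d-1}.
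\]
For the projector $1-P$, the argument $\tau$ is replaced by $1-\tau$. Hence $\sum_R\varepsilon_R\langle F_j(R\boldsymbol\xi)\rangle=\lambda_jF_j$, with
\begin{equation}
\lambda_j=1-\big\langle\tau^jy_l(\tau)+(1-\tau)^jy_l(1-\tau)\big\rangle .
\end{equation}
We also have $\nabla^2F_j=2j(2j+2l+d-2)F_{j-1}$ and $\boldsymbol\xi\cdot\boldsymbol\nabla F_j=(2j+l)F_j$.

It remains to compute $-\sum_R\varepsilon_R\langle R'\boldsymbol\xi\cdot(\boldsymbol\nabla F_j)(R\boldsymbol\xi)\rangle\equiv\iota_jF_j$. The terms $R=0,1$ vanish, because $F_j$ has degree at least two. In the other two terms $R'\boldsymbol\xi$ is orthogonal to $R\boldsymbol\xi$, so only $Y$ is differentiated. The quantity $R'\boldsymbol\xi\cdot(\boldsymbol\nabla Y)(R\boldsymbol\xi)$ equals $Y(R'\boldsymbol\xi)$ for $l=1$, and $Y(\boldsymbol\xi)-Y(R\boldsymbol\xi)-Y(R'\boldsymbol\xi)$ for $l=2$. This gives
\begin{equation}
\iota_j=\big\langle\tau^j(1-\tau)+(1-\tau)^j\tau\big\rangle\quad(l=1),\qquad
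\iota_j=\frac{2d}{d-1}\big\langle\tau(1-\tau)[\tau^j+(1-\tau)^j]\big\rangle\quad(l=2).
\end{equation}
Since $\langle\tau^j+(1-\tau)^j\rangle=s_j$, these are Eqs.~(\ref{lam}). Returning to the basis $\varphi_j$, Eq.~(\ref{LF}) becomes
\begin{equation}
L\varphi_j=\big[(2d+4j+2l)\lambda_j+2\iota_j\big]\varphi_j-(2j+2l+d)\lambda_j\varphi_{j+1}-2j\lambda_{j-1}\varphi_{j-1}.
\end{equation}
Adding the Laguerre identity $\mathbf c\cdot\partial_{\mathbf c}\varphi_j=(2j+l)\varphi_j-2j\varphi_{j-1}$ yields Eqs.~(\ref{tri}) and (\ref{UVK}).

We finally check the signs. Clearly $\iota_j>0$ and $\lambda_j\to1$. For $l=1$ we have $\lambda_0=0$ and $\lambda_j-\lambda_{j-1}=\iota_j>0$. For $l=2$ we have $\lambda_0=2/(d+2)$, and for $j\ge1$
\begin{equation}
(d-1)(\lambda_j-\lambda_{j-1})=\big\langle\tau^j(1-\tau)(d\tau-1)\big\rangle+\big\langle(1-\tau)^j\tau\,[d(1-\tau)-1]\big\rangle .
\end{equation}
With the additional weight $\tau^j(1-\tau)$, the mean of $\tau$ is $(j+\frac12)/(j+1+\frac d2)$. With the weight $(1-\tau)^j\tau$, the mean of $1-\tau$ is $(j+\frac{d-1}2)/(j+1+\frac d2)$. Both are at least $1/d$, because $j(d-1)\ge1$. So $\lambda_j$ is nondecreasing, and $0<\lambda_j\le1$ for $j\ge j_0$.

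\end{document}
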